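\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\OP}{\operatorname}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The homology inside the characteristic algebra]{The homology of a DGA inside its characteristic algebra}
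\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitroglou Rizell proved that the homology of a finitely generated semifree DGA with action filtration over a field embeds in its characteristic algebra, and left open whether the filtration is needed. We show that it is: a semifree DGA on six generators has one-dimensional homology and trivial characteristic algebra. When the filtration is present, we identify the image of the embedding and prove that the characteristic algebra is a free module over the homology. With ``faithfully flat'' in place of ``free'', these results hold for any number of generators and for non-central coefficients in any algebra of weak global dimension at most one. For every other coefficient algebra the embedding fails.
\end{abstract}

\maketitle

\section{Introduction}
The characteristic algebra of a differential graded algebra (DGA) $(\cA,\partial)$ is the quotient $\cC:=\cA/\cI$ by the two-sided ideal $\cI$ generated by the boundaries. L.~Ng \cite{Ng} introduced it in order to extract computable invariants from the Chekanov--Eliashberg algebra of a Legendrian knot \cite{Che}. The cycles $\cZ$ and the boundaries $\cB$ give rise to a unital algebra map
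\[ \cH:=\cZ/\cB \to \cC \]
from the homology. Its target comes with an explicit presentation, while its source is usually hard to compute.

G.~Dimitroglou Rizell \cite[Theorem 1.1]{DR} proved that this map is injective when $\cA$ is a finitely generated free algebra over a field and $\partial$ strictly decreases an action filtration. In particular, such a DGA is acyclic precisely when $\cC=0$. Whether the filtration can be omitted is left open there, and we know of no later answer.

We answer this question in the negative. For filtered DGAs we then determine the image of $\cH$, the structure of $\cC$ as an $\cH$-module, and the coefficient rings for which the embedding holds.

\subsection{Main results}
Let $\kk$ be a field and $R\neq0$ an associative unital $\kk$-algebra. A DGA is {\bf semifree over $R$} if it is obtained from $R$ by freely adjoining graded generators, which do not commute with $R$. It is {\bf triangular} if the generators can be well-ordered so that the boundary of each involves only smaller ones. See Section \ref{sec:setup} for details. The DGAs of \cite[Theorem 1.1]{DR} are triangular over $R=\kk$, as one sees by ordering the generators by action.

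\begin{theorem}\label{thm:main}
Let $R$ have weak global dimension at most one, and let $(\cA,\partial)$ be a triangular DGA over $R$ with any number of generators.
\begin{enumerate}
\item The sequence
\begin{equation}\label{eq:main}
0\to\cH\to\cC\xrightarrow{\partial}\cI/\cI^2\xrightarrow{\partial}\cI^2/\cI^3\xrightarrow{\partial}\cdots
\end{equation}
is exact.
\item The quotient $\cC/\cH$ is flat, and $\cC$ is faithfully flat, both as a left and as a right $\cH$-module. If all left ideals of $R$ are projective (resp.\ free), then $\cC/\cH$ is a projective (resp.\ free) left $\cH$-module. The same holds on the right.
\end{enumerate}
\end{theorem}

Exactness at $\cH$, for $R=\kk$ and finitely many generators, is the theorem of \cite{DR}. Part (2) implies that a system of left (or of right) linear equations over $\cH$ is solvable in $\cH$ as soon as it is solvable in $\cC$. For instance, a homology class has a left inverse in $\cC$ only if it has one in $\cH$.

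For $R=\kk$ the homology can be computed inside $\cC$. Let $V$ be the span of the generators, and define $\Delta\colon\cA\to\cC\otimes V\otimes\cC$ by
\[ \Delta(a_1\cdots a_n)=\sum_{i=1}^n a_1\cdots a_{i-1}\otimes a_i\otimes a_{i+1}\cdots a_n.\]

\begin{corollary}\label{cor:field}
For a triangular DGA over $\kk$, the characteristic algebra is a free left and a free right $\cH$-module, in each case with a basis containing $1$. Moreover, $\Delta\partial$ descends to $\cC$, and
\[\cH=\ker(\Delta\partial\colon\cC\to\cC\otimes V\otimes\cC).\]
\end{corollary}
\begin{proof}
The first claim follows from part (2). J.~Lewin \cite{Lew2} proved that, for any two-sided ideal $\cI$ of a free algebra, the kernel of $\Delta|_{\cI}$ is $\cI^2$. Hence the second claim follows from part (1).
\end{proof}

Neither hypothesis of Theorem \ref{thm:main} can be dropped. Without a filtration, the vanishing of $\cC$ says nothing at all about the homology.

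\begin{theorem}\label{thm:nofilt}
Over every field $\kk$ there is a $\ZZ$-graded semifree DGA on six generators whose homology is $\kk$ and whose characteristic algebra is trivial. Every semifree DGA over $\kk$ is quasi-isomorphic to one which has six more generators and trivial characteristic algebra.
\end{theorem}

\begin{theorem}\label{thm:coeff}
The following conditions on $R$ are equivalent.
\begin{enumerate}
\item The weak global dimension of $R$ is at most one.
\item The map $\cH\to\cC$ is injective for every triangular DGA over $R$.
\item Every finitely generated triangular DGA over $R$ with $\cC=0$ is acyclic.
\end{enumerate}
\end{theorem}

Proposition \ref{prp:degrees} moreover determines the intervals of degrees in which no filtration has to be assumed.

\subsection{Results over a commutative ground ring}
The original definition in \cite{Ng} uses central coefficients in $\ZZ[t,t^{-1}]$. In this subsection $K$ is a commutative ring, $\cA$ is a free associative $K$-algebra, and $\partial$ is $K$-linear and triangular.

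\begin{proposition}\label{prp:comm}
The kernel of $\cH\to\cC$ is locally nilpotent. In particular, $\cA$ is acyclic if and only if $\cC=0$. The kernel vanishes for all such DGAs over $K$ if and only if $K$ is von Neumann regular.
\end{proposition}
\begin{proof}
The first part follows the pattern of the nilpotence theorem of M.~Hopkins and A.~Neeman \cite{Hop,Nee}. Let $S\subset\cZ\cap\cI$ be a finite set of homogeneous elements, and write $S^n$ for the set of $n$-fold products. Call an ideal $\mathfrak a\subset K$ \emph{large} if $S^n\subset\cB+\mathfrak a\cA$ for some $n\ge1$. We must show that $0$ is large.

Suppose not. Since each $S^n$ is finite, Zorn's lemma gives an ideal which is maximal among those that are not large. After dividing by it, we may assume that the large ideals are exactly the non-zero ones. A product $\mathfrak{ab}$ of large ideals is large: the elements of some $S^m$ are homologous to cycles in $\mathfrak a\cA$, and those of some $S^n$ to cycles in $\mathfrak b\cA$. Hence $K$ is a domain, and $\cA$ is torsion free.

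Theorem \ref{thm:main} over the fraction field gives $0\neq\pi\in K$ with $\pi S\subset\cB$. Since $\pi K$ is large, each element of some $S^n$ is homologous to an element $\pi x$, where $x$ is necessarily a cycle. Each element of $S^{n+1}$ is thus homologous to an element $x\cdot\pi z\in\cB$ with $z\in S$. So $0$ is large, a contradiction.

If $K$ is von Neumann regular, its localisations at maximal ideals are fields. Localisation commutes with forming $\cH$ and $\cC$, so the kernel vanishes by Theorem \ref{thm:main}. Otherwise there is $\pi\in K$ with $\pi\notin\pi^2K$, and Example \ref{ex:comm} applies.
\end{proof}

\begin{example}\label{ex:comm}
Suppose $\pi\notin\pi^2K$; for instance $K=\ZZ$ and $\pi=2$. Take generators $a,b,c$ of degree $0$, which are cycles, and generators $x,y,u,v$ of degree $1$ with
\[\partial x=\pi a,\qquad \partial y=\pi b,\qquad \partial u=ac,\qquad \partial v=cb.\]
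Then $z:=\pi(ub-av)=u\,\partial y-(\partial x)v$ is a cycle in $\cI$. The differential preserves the grading by words in $a,b,c$ in which $x,y,u,v$ count as $a,b,ac,cb$. So if $z$ is a boundary, then
\begin{align*}
z&=\partial(\alpha\,xv+\beta\,uy+\gamma\,xcy)\\
&=\pi\alpha\,av-\pi\beta\,ub-(\alpha+\pi\gamma)\,xcb+(\beta+\pi\gamma)\,acy
\end{align*}
for some $\alpha,\beta,\gamma\in K$. This forces $\pi=-\pi\alpha=\pi^2\gamma$, which is impossible.
\end{example}

\subsection{The geometric setup and earlier work}
The implication from $\cC\ne0$ to $\cH\neq0$ is elementary, and was used by C.~Shonkwiler and D.~S.~Vela-Vick \cite{SV} to prove non-vanishing of Legendrian contact homology. It is the converse that needs hypotheses. Chekanov--Eliashberg algebras carry an action filtration. Non-triangular DGAs nevertheless occur in the subject, for instance the minimal morsification of \cite[Section 2]{CDG}, and the semifree DGAs of \cite{MR} are not required to be filtered.

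Non-central coefficients in a group algebra are used in \cite{DET}. All one-sided ideals in the group algebra of a free group $G$ are free \cite{Coh,Lew1}, so Theorem \ref{thm:main} applies to $R=\kk[G]$ in its strongest form. This covers Legendrian links with non-commuting base point variables. Over $\ZZ$, which is the setting of \cite{CS}, the proof of Proposition \ref{prp:comm} still gives local nilpotence of the kernel, since it only uses freeness over $\ZZ$ and injectivity over fields. On the other hand, the conditions of Theorem \ref{thm:coeff} fail for $\kk[G]$ whenever $H_2(G;\kk)\neq0$, for example for $G=\ZZ^2$. Our counterexamples are algebraic, and we do not claim that they arise from Legendrian submanifolds.

The proof of Theorem \ref{thm:main} has two steps. The first is the well-known method of homotopy transfer \cite{Kad,BM}, which yields injectivity without any division algorithm. The second extends \cite[Proposition 4.1]{DR}, by which a left ideal generated by finitely many boundaries has a basis of boundaries. It uses leading terms in the manner of P.~M.~Cohn \cite{Coh}, Lewin \cite{Lew1} and G.~Bergman \cite{Ber}. For connected DGAs with two layers of generators, the relation between the homology and a finitely presented quotient was studied by J.-M.~Lemaire \cite{Lem}.

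\section{Results concerning DGAs with trivial characteristic algebra}
The examples in this section are $\ZZ$-graded. Reducing the degrees gives examples for the other grading groups.

\subsection{DGAs without a filtration}
\begin{example}\label{ex:E}
Let $\cE=\kk\langle p,r,f,s,g,w\rangle$ with degrees
\[|p|=|r|=|f|=0,\qquad |s|=-1,\qquad |g|=|w|=1,\]
and with differential
\begin{align*}
\partial p&=s, & \partial s&=0, & \partial w&=1-fsg,\\
\partial r&=rsr, & \partial f&=fsr, & \partial g&=rsg.
\end{align*}
For $x\in\{f,r\}$ and $y\in\{r,g\}$ we have $\partial(xsy)=xsr\cdot sy-xs\cdot rsy=0$, so $\partial^2=0$. The characteristic algebra is trivial, because
\[1=\partial w+f(\partial p)g.\]

Let $\cE'=\kk\langle p,r,f,s,g\rangle$ be given by the same formulae, except that $w$ is omitted and $|g|=0$. Here too $fsg$ is a cycle in $\cI$.
\end{example}

\begin{lemma}\label{lem:E}
We have $H(\cE)=\kk$, while $H(\cE')$ is the polynomial algebra on the class of $fsg$.
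\end{lemma}
\begin{proof}
Let $\cT=\kk\langle p,s,c,w\rangle$ with $\partial p=s$, $\partial w=1-c$ and $\partial s=\partial c=0$. We claim that the DGA morphism $\cT\to\cE$ which sends $c$ to $fsg$ and fixes $p,s,w$ is a quasi-isomorphism.

Filter both sides by the number of letters $p$ and $w$. These filtrations are increasing, exhaustive and bounded below, so it suffices to prove the claim for the associated graded complexes. On $\cT$ the induced differential is zero. On $\cE$ it is the derivation $\partial_0$ which agrees with $\partial$ on $r,f,g$ and vanishes on $p,s,w$.

Call an occurrence of $s$ in a word \emph{linking} if the letter before it is $f$ or $r$ and the letter after it is $r$ or $g$. Cut the word between any two adjacent letters neither of which is a linking $s$. The resulting pieces are single letters $p,s,w$, and \emph{chains} of the four types
\[ r(sr)^n,\qquad f(sr)^n,\qquad (rs)^ng,\qquad f(sr)^nsg\qquad(n\ge0).\]
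The type of a chain determines whether it ends in $f$ or $r$, and whether it begins with $r$ or $g$. So the condition that a sequence of pieces be the decomposition of its product depends only on their types. Each term of $\partial_0$ replaces $n$ by $n+1$ in one chain. Therefore $(\cE,\partial_0)$ is a direct sum of tensor products, whose factors are the one-dimensional complexes $\kk p,\kk s,\kk w$ and the four complexes spanned by the chains of one type.

Consider a chain with $m$ letters different from $s$. Differentiating any of these letters gives the next chain of the same type, and the signs alternate. So $\partial_0$ maps the chain to the next one if $m$ is odd, and to zero if $m$ is even. For the first three types $m$ runs through $1,2,3,\dots$, and the complex is acyclic. For the last type $m$ runs through $2,3,\dots$, and the homology is spanned by $fsg$. By the K\"unneth formula, the words in $p,s,w,fsg$ form a basis of $H(\cE,\partial_0)$. This proves the claim.

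Now $\cT$ is the tensor algebra of the acyclic complex with basis $p,s,w,1-c$, so its homology is $\kk$. The argument did not use the degree of $g$. Omitting $w$, it shows that $\cE'$ is quasi-isomorphic to $\kk\langle p,s,c\rangle$, whose homology is $\kk[c]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nofilt}]
The DGA $\cE$ proves the first statement. For the second, consider the free product $\cA*\cE$. Its characteristic algebra is trivial, since it receives a unital map from that of $\cE$. Filter $\cA*\cE$ by the number of factors from $\cE$. With $\bar\cA=\cA/\kk$ and $\bar\cE=\cE/\kk$, the associated graded complexes are $\cA$ and
\[\cA\otimes\bar\cE\otimes(\bar\cA\otimes\bar\cE)^{\otimes(n-1)}\otimes\cA,\qquad n\geq1.\]
Since $\bar\cE$ is acyclic, $\cA\to\cA*\cE$ is a quasi-isomorphism.
\end{proof}

\begin{remark}
The inequality $H(\cE)\ne0$ can also be checked with $3\times3$ matrices. Take the complex with basis $e_1,e_2,e_3$ in degrees $1,0,0$ whose differential is the matrix unit $E_{21}$. It is not acyclic, and it becomes a DG $\cE$-module under
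\[p\mapsto -E_{32},\quad r\mapsto E_{23},\quad f\mapsto1,\quad s\mapsto E_{31},\quad g\mapsto E_{13},\quad w\mapsto E_{12}.\]
\end{remark}

The degrees in Example \ref{ex:E} are optimal in the following sense.

\begin{proposition}\label{prp:degrees}
Let $S\subset\ZZ$ be an interval, and consider all $\ZZ$-graded semifree DGAs over $\kk$ whose generators have degrees in $S$.
\begin{enumerate}
\item If $\{-1,0\}\not\subset S$, they all satisfy the conclusions of Theorem \ref{thm:main}. Otherwise $\cH\to\cC$ fails to be injective for one of them.
\item The vanishing of $\cC$ implies acyclicity for all of them if and only if $\{-1,0,1\}\not\subset S$.
\end{enumerate}
\end{proposition}
\begin{proof}
The counterexamples are $\cE'$ and $\cE$. If all generators have non-negative degree, ordering them by degree makes the DGA triangular. The case in which all have negative degree is treated in Section \ref{sec:negative}. Finally, if all have non-positive degree, then $\cI$ lies in negative degrees and $\cC\neq0$.
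\end{proof}

\subsection{Coefficients of weak global dimension at least two}
\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Theorem \ref{thm:main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Suppose that (1) fails, so that some left ideal of $R$ is not flat. By the equational criterion for flatness, there are a row $s=(s_i)$ and a column $t=(t_i)$ over $R$, both of finite length $n$, such that $st=0$ but no matrix $m$ over $R$ satisfies both $sm=0$ and $mt=t$.

Let $\cA_1=R\langle e,f,x_1,\dots,x_n,y_1,\dots,y_n\rangle$, where $e,f$ are cycles of degree $0$ and
\[|x_i|=|y_i|=1,\qquad \partial x_i=es_i,\qquad\partial y_i=t_if.\]
The element $c:=\sum_i x_it_if=\sum_i x_i\,\partial y_i$ is a cycle in $\cI$. We claim that it is not a boundary. Put
\[L:=eRf\oplus\bigoplus_ix_iRf\oplus\bigoplus_jeRy_j\oplus\bigoplus_{i,j}x_iRy_j.\]
The complex $RLR\cong R\otimes_\kk L\otimes_\kk R$ is a direct summand of $\cA_1$, and hence so is $L$. If $c$ were a boundary, we would therefore have
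\[c=-\partial\Big(\sum_{i,j}x_im_{ij}y_j\Big)=\sum_{i,j}x_im_{ij}t_jf-\sum_{i,j}es_im_{ij}y_j\]
for some $m_{ij}\in R$. This says that $mt=t$ and $sm=0$, which proves the claim.

Now let $\cA$ be obtained from $\cA_1$ by adjoining cycles $u,v$ of degrees $-1,0$, and a generator $w$ of degree $1$ with $\partial w=1-ucv$. This DGA is finitely generated and triangular, and $\cC=0$. To see that it is not acyclic, it suffices to find a DG $\cA$-module with non-zero homology.

Choose an infinite cardinal $\kappa\ge\dim_\kk\cA_1$ and a graded vector space $W$ of dimension $\kappa$ in every degree. The DG $\cA_1$-module $M=\cA_1\otimes_\kk W$ has homology of dimension $\kappa$ in every degree, and $c$ acts injectively on $[1]\otimes W\subset H(M)$. Choose a degree-preserving linear isomorphism $\bar v\colon H(M)\to[1]\otimes W$, and a left inverse $\bar u\colon H(M)\to H(M)$ of $c\bar v$ of degree $-1$. Since $\kk$ is a field, $H(\OP{End}_\kk M)=\OP{End}_\kk H(M)$. So $\bar u,\bar v$ lift to cycles $u,v\in\OP{End}_\kk M$, and $1-ucv$ is the boundary of some $w\in\OP{End}_\kk M$. This extends the action on $M$ to $\cA$.
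\end{proof}

\section{The algebraic setup}\label{sec:setup}
\subsection{Semifree and triangular DGAs}
Degrees lie in $\ZZ/\mu\ZZ$, where $\mu\ge0$ is even unless $\OP{char}\kk=2$. A semifree DGA over $R$ has underlying algebra $\cA=R\langle X\rangle:=R*_\kk\kk\langle X\rangle$, where $X$ is a graded set and $R$ lies in degree zero. The differential is $\kk$-linear of degree $-1$ and satisfies
\[\partial^2=0,\qquad\partial R=0,\qquad \partial(xy)=(\partial x)y+(-1)^{|x|}x\,\partial y.\]
The DGA is triangular if $X$ has a well-ordering such that $\partial a\in\cA_{<a}:=R\langle b\in X:b<a\rangle$ for all $a\in X$.

The Leibniz rule gives $\cI=\cA\cB=\cB\cA$, and hence $\cI^n=\cA\cB^n$. It also shows that
\begin{equation}\label{eq:dJ}
\partial J\subset\cI J\quad\text{for every left ideal $J$ generated by homogeneous cycles.}
\end{equation}
In particular $\partial(\cI^n)\subset\cI^{n+1}$, where $\cI^0=\cA$. This defines the maps in \eqref{eq:main}.

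\subsection{Flat modules}
We use the following standard facts; see \cite[\S\S4--5]{Lam}. A ring has weak global dimension at most one if and only if all its left ideals are flat. Equivalently, all submodules of flat left modules are flat; the condition is left-right symmetric. Flat modules are closed under extensions and directed unions. Tensoring with a flat module preserves kernels and finite intersections of submodules. Finally, if $P/P'$ is a flat left module, then $0\to P'\to P\to P/P'\to0$ stays exact after tensoring with any right module. In particular $P'\cap\mathfrak aP=\mathfrak aP'$ for every right ideal $\mathfrak a$.

\subsection{An order on the words}
Fix a well-ordering of $X$ and a well-ordered $\kk$-basis $\Lambda$ of $R$. A {\bf word} is a product $\bw=a_1\lambda_1\cdots a_n\lambda_n$ with $n\ge0$, $a_i\in X$ and $\lambda_i\in\Lambda$. A {\bf monomial} is a product $\lambda\bw$ with $\lambda\in\Lambda$. The words form a basis of $\cA$ as a left $R$-module, and the monomials form a $\kk$-basis. The element $1$ and the products $\lambda\bu a$, with $\lambda\bu$ a monomial and $a\in X$, form a basis of $\cA$ as a right $R$-module.

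To compare two words, find the largest generator which occurs in them with different multiplicities. The word in which it occurs more often is the larger one. If all multiplicities agree, compare the sequences $(a_1,\lambda_1,\dots,a_n,\lambda_n)$ lexicographically, starting from the right. Monomials $\lambda\bw$ are compared first by $\bw$ and then by $\lambda$. These are well-orderings, and the following properties are immediate.
\begin{enumerate}
\item[(O1)] If $\lambda'\bw'<\lambda\bw$, then $\bu a\lambda'\bw'<\bu a\lambda\bw$.
\item[(O2)] We have $\bw<\bu a\lambda\bw$.
\item[(O3)] If $\partial$ is triangular for the chosen ordering, then $\partial(R\bw)\subset\bigoplus_{\bv<\bw}R\bv$.
\end{enumerate}
The {\bf leading monomial} of a non-zero element is the largest monomial occurring in it. By (O1), if $g$ has leading monomial $\lambda\bw$, then $\lambda'\bu ag$ has leading monomial $\lambda'\bu a\lambda\bw$.

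\subsection{The induced filtration of a left ideal}
For a homogeneous left ideal $J\subset\cA$, put
\[J_{\le\bw}:=J\cap\bigoplus_{\bv\le\bw}R\bv,\qquad F_{\le\bw}:=\cA J_{\le\bw},\]
and define $J_{<\bw}$ and $F_{<\bw}$ in the same way. Taking the coefficient of $\bw$ identifies
\[L_\bw:=J_{\le\bw}/J_{<\bw}\]
with a left ideal of $R$, placed in degree $|\bw|$. Call a word {\bf reducible} if it has the form $\bu a\lambda\bw$, where $\lambda\bw$ is the leading monomial of an element of $J$. The next lemma does not involve the differential.

\begin{lemma}\label{lem:filt}
If $\bw$ is reducible, then $F_{\le\bw}=F_{<\bw}$. If $\bw$ is irreducible, multiplication induces an isomorphism $\cA\otimes_RL_\bw\to F_{\le\bw}/F_{<\bw}$.
\end{lemma}
\begin{proof}
Let $\bw$ be irreducible. For each $\lambda$ such that $\lambda\bw$ is the leading monomial of an element of $J$, choose one such element. The chosen elements form a set $G_\bw$ which maps to a $\kk$-basis of $L_\bw$. Consider the family
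\begin{equation}\label{eq:family}
g,\quad\lambda'\bu ag\qquad(g\in G_\bw,\ \lambda'\bu\text{ a monomial},\ a\in X),
\end{equation}
and let $T_\bw$ be its $\kk$-span. For reducible $\bw$ put $T_\bw=0$.

A reducible word has exactly one factorisation $\bu a\lambda\bw$ in which $\lambda\bw$ is a leading monomial of $J$ and $\bw$ is irreducible. Indeed, among the factorisations witnessing reducibility, the shortest $\bw$ is irreducible and all longer ones are reducible. It follows that every leading monomial of $J$ is the leading monomial of exactly one member of the families \eqref{eq:family}. As the monomials are well-ordered, these families together form a $\kk$-basis of $J$, and those members which lie in $J_{\le\bv}$ span $J_{\le\bv}$. By (O2), we get $J_{\le\bv}\subset\bigoplus_{\bw\le\bv}T_\bw$.

Each $T_\bw$ is stable under left multiplication by the elements $\lambda'\bu a$. Since $J_{\le\bv}$ is a left $R$-module,
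\[F_{\le\bv}=J_{\le\bv}+\sum\lambda'\bu a\,J_{\le\bv}\subset\bigoplus_{\bw\le\bv}T_\bw.\]
The reverse inclusion is clear. Hence $F_{\le\bw}/F_{<\bw}\cong T_\bw$. Finally, for irreducible $\bw$, the elements $1\otimes g$ and $\lambda'\bu a\otimes g$ form a $\kk$-basis of $\cA\otimes_RL_\bw$, and multiplication carries it to the basis \eqref{eq:family}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}
Call a homogeneous left ideal $F\subset\cA$ {\bf extended} if $F\cap\cZ$ is a flat left $\cZ$-module and multiplication $\cA\otimes_\cZ(F\cap\cZ)\to F$ is bijective. We deduce the theorem from two propositions, both stated under its hypotheses.

\begin{proposition}\label{prp:inj}
We have $\cZ\cap\cI=\cB$.
\end{proposition}

\begin{proposition}\label{prp:ideal}
Every left ideal $J$ generated by homogeneous cycles is extended. If all left ideals of $R$ are projective (resp.\ free), then $J\cap\cZ$ is a projective (resp.\ free) left $\cZ$-module.
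\end{proposition}

First note that Proposition \ref{prp:inj} implies
\begin{equation}\label{eq:ext}
\cZ\cap\cI F=\partial F\quad\text{for every extended left ideal }F.
\end{equation}
Indeed, write $F=\cA\otimes_\cZ P$ with $P=F\cap\cZ$. By flatness,
\[\cZ\cap\cI F=(\cZ\otimes_\cZ P)\cap(\cI\otimes_\cZ P)=(\cZ\cap\cI)\otimes_\cZ P=\cB P=\partial F.\]

(1): Exactness at $\cH$ is Proposition \ref{prp:inj}. By Proposition \ref{prp:ideal}, the ideals $\cI^n=\cA\cB^n$ are extended, so \eqref{eq:ext} gives
\[\cZ\cap\cI^{n+1}=\partial(\cI^n),\qquad n\geq0.\]
Let $x\in\cI^n$ satisfy $\partial x\in\cI^{n+2}$. Then $\partial x=\partial y$ for some $y\in\cI^{n+1}$, so $x$ is congruent modulo $\cI^{n+1}$ to the cycle $x-y\in\cI^n$. For $n=0$ this is exactness at $\cC$. For $n\ge1$ the cycle lies in $\partial(\cI^{n-1})$, which is exactness at $\cI^n/\cI^{n+1}$.

(2): By Proposition \ref{prp:ideal}, the left $\cZ$-module $\cB=\cI\cap\cZ$ is flat, and it is projective or free under the additional hypotheses. The map $x\mapsto(-1)^{|x|}\partial x$ is an isomorphism $\cA/\cZ\to\cB$ of left $\cZ$-modules. Since $\cI=\cB\cA$, we obtain
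\[\cC/\cH=\cA/(\cZ+\cB\cA)=\cH\otimes_\cZ(\cA/\cZ)\cong\cH\otimes_\cZ\cB.\]
So $\cC/\cH$ is flat, projective or free accordingly. It follows that $\cC$ is flat and that $N\to N\otimes_\cH\cC$ is injective for every right $\cH$-module $N$. Thus $\cC$ is faithfully flat. For the right-handed statements, apply this to the opposite algebra with the differential $x\mapsto(-1)^{|x|}\partial x$.

It remains to prove the two propositions.

\subsection{The proof of Proposition \ref{prp:inj}}
The following transfer lemma holds for any $R$.

\begin{lemma}\label{lem:transfer}
Let $\cA$ be triangular over $R$, and let $(M,d)$ be a left DG $\cA$-module. Suppose that $\ker d=N\oplus dM$ for a graded $R$-submodule $N$. Then the action of $\cH$ on $H(M)\cong N$ extends to an action of $\cC$.
\end{lemma}
\begin{proof}
Let $\iota\colon N\to M$ be the inclusion. We construct a graded algebra map $\rho\colon\cA\to\OP{End}_\kk(N)$ extending the action of $R$, and a linear map $h\colon\cA\to\OP{Hom}_\kk(N,M)$ of degree $1$ with $h(R)=0$ and
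\[h(xy)=h(x)\rho(y)+(-1)^{|x|}x\,h(y).\]
Such a pair is the same as an algebra map
\[x\mapsto\begin{pmatrix}(-1)^{|x|}x&h(x)\\0&\rho(x)\end{pmatrix}\in\OP{End}_\kk(M\oplus N),\]
so the values of $\rho$ and $h$ on the generators may be chosen freely. We require that
\begin{equation}\label{eq:transfer}
\rho(\partial x)=0,\qquad x\iota-\iota\rho(x)=d\,h(x)+h(\partial x).
\end{equation}

These identities hold for $x\in R$. If they hold for homogeneous $x$ and $y$, then $\rho(\partial(xy))=0$. Moreover, the two terms $\pm(\partial x)h(y)$ cancel in
\begin{align*}
d\,h(xy)+h(\partial(xy))&=\big(d\,h(x)+h(\partial x)\big)\rho(y)+x\big(d\,h(y)+h(\partial y)\big)\\
&=xy\iota-\iota\rho(xy).
\end{align*}
It therefore suffices to arrange \eqref{eq:transfer} on the generators, which we do by transfinite induction.

Suppose that $\rho$ and $h$ are defined and satisfy \eqref{eq:transfer} on $\cA_{<a}$. The second identity for $x=\partial a\in\cA_{<a}$ gives
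\[d\big(a\iota-h(\partial a)\big)=(\partial a)\iota-d\,h(\partial a)=\iota\rho(\partial a).\]
This map takes values in $dM\cap N=0$. So $\rho(\partial a)=0$, and $a\iota-h(\partial a)$ takes values in $N\oplus dM$. Since $\kk$ is a field, we can write it as $\iota\rho(a)+d\,h(a)$ for linear maps $\rho(a)$ and $h(a)$ of the correct degrees. This completes the induction.

The map $\rho$ vanishes on $\cB$, so it factors through $\cC$. For a cycle $x$, the second identity in \eqref{eq:transfer} says that $\rho(x)$ is the action of $x$ on $H(M)$.
\end{proof}

Let $M$ be the graded $\kk$-dual of the right DG module $\cA$, with the usual signs. It is a left DG $\cA$-module whose homology is the graded dual of $\cH$. The action of $\cH$ on $H(M)$ is faithful, since $(z\phi)(1)=\pm\phi(z)$.

The submodule $dM$ consists of the functionals vanishing on $\cZ$. It is thus the graded dual of the right $R$-module $\cA/\cZ\cong\cB$. As $\cA$ is free over $R$ and the weak global dimension is at most one, each graded piece of $\cB$ is flat. The $\kk$-dual of a flat module is injective, so $dM$ is a direct summand of $\ker d$ as a graded $R$-module. By Lemma \ref{lem:transfer}, the faithful action of $\cH$ on $H(M)$ factors through $\cC$. Hence $\cH\to\cC$ is injective. \qed

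\subsection{The proof of Proposition \ref{prp:ideal}}
We use the filtration of Lemma \ref{lem:filt}. By \eqref{eq:dJ} and (O3) we have $\partial J_{\le\bw}\subset J_{<\bw}$. So the ideals $F_{\le\bw}$ and $F_{<\bw}$ are subcomplexes, and for irreducible $\bw$ the differential on their quotient $\cA\otimes_RL_\bw$ is $\partial\otimes1$. Each $L_\bw$ is isomorphic to a left ideal of $R$, and is therefore flat.

\begin{lemma}[\bf The induction step]\label{lem:step}
Suppose that $\bw$ is irreducible and that $F':=F_{<\bw}$ is extended. Then $F:=F_{\le\bw}$ is extended, and there is an exact sequence of graded left $\cZ$-modules
\begin{equation}\label{eq:step}
0\to F'\cap\cZ\to F\cap\cZ\to\cZ\otimes_RL_\bw\to0.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:filt}, the $\cA$-module $J/F'$ is built from the flat modules $\cA\otimes_RL_\bv$ by extensions and directed unions. Hence it is flat, and $F'\cap\cI J=\cI F'$.

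Take $x\in J_{\le\bw}$ of degree $|\bw|$. The cycle $\partial x$ lies in $F'$, and it lies in $\cI J$ by \eqref{eq:dJ}. Thus
\[\partial x\in\cZ\cap\cI F'=\partial F'\]
by \eqref{eq:ext}. Subtracting an element of $F'$ therefore turns $x$ into a cycle. In other words, every element of $1\otimes L_\bw\subset F/F'$ lifts to a cycle in $F$.

Since $L_\bw$ is flat, the cycles of $\cA\otimes_RL_\bw$ are $\cZ\otimes_RL_\bw$. They are generated over $\cZ$ by $1\otimes L_\bw$, which proves that \eqref{eq:step} is exact. Its outer terms are flat over $\cZ$. So $F\cap\cZ$ is flat, and \eqref{eq:step} stays exact after applying $\cA\otimes_\cZ-$. The resulting sequence maps to
\[0\to F'\to F\to\cA\otimes_RL_\bw\to0\]
by isomorphisms on the outer terms, and hence also on the middle term.
\end{proof}

The zero ideal is extended, as is every directed union of extended ideals. Reducible words do not change the filtration. Transfinite induction now shows that every $F_{\le\bw}$ is extended, and so is their union $J$.

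If all left ideals of $R$ are projective, the sequences \eqref{eq:step} split, and
\[J\cap\cZ\cong\bigoplus_{\bw\text{ irreducible}}\cZ\otimes_RL_\bw.\]
This module is projective, and it is free when all the $L_\bw$ are free. \qed

\subsection{The case of negative degrees}\label{sec:negative}
We finish the proof of Proposition \ref{prp:degrees}. Let $\cA$ be $\ZZ$-graded and semifree over $\kk$, with all generators of negative degree. Theorem \ref{thm:main} was deduced from the conclusions of Propositions \ref{prp:inj} and \ref{prp:ideal} alone, so it suffices to verify these.

Let $\mathfrak m$ be the ideal generated by $X$. A graded module $P$ which is bounded above and satisfies $P=\mathfrak mP$ is zero. Let $J$ be the left ideal generated by a graded subspace $U\subset\cZ$, and choose a graded subspace $Q\subset U$ mapping isomorphically onto $J/\mathfrak mJ$. Then multiplication $\cA\otimes_\kk Q\to J$ is surjective. By Lemma \ref{lem:filt}, applied with any well-ordering of $X$, the graded module $J$ is free, so this surjection splits. Its kernel $P$ then satisfies $P=\mathfrak mP$ and vanishes.

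Thus $J=\cA\otimes_\kk Q$ with differential $\partial\otimes1$. It follows that $J\cap\cZ=\cZ\otimes_\kk Q$ is free over $\cZ$ and that $J$ is extended. Taking $U=\cB$ gives $\cI\cap\cZ=\cZ Q\subset\cB$, as required. \qed

\end{document}
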